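\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\proof{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Policy Iteration and the Hofri--Ross Conjecture for Two Queues with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The aim of this paper is to prove the conjecture of Hofri and Ross (1987) that a server attending two Poisson queues, with a setup before each visit, should empty the current queue and leave it only when the other queue has reached a threshold. We allow different service time distributions and holding costs at the two queues, and show that such a double threshold policy is optimal among all policies if and only if an explicit index inequality holds. This inequality is always satisfied in the model of Hofri and Ross, and the result covers both the discounted and the long run average cost. To this end we write the problem on the chain embedded at the instants when a queue is emptied. The solution of the resulting pseudo-Poisson equation need not be convex, but the improvement step preserves the monotonicity of a residual attached to it. It also follows that the policy iteration algorithm (PIA) reaches the average optimal thresholds in finitely many steps.
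\end{abstract}

\noindent{\small {\bf Keywords:} polling system, setup times, threshold policy, long run average cost, pseudo-Poisson equation, policy iteration algorithm.\\
{\bf AMS subject classification:} 60K25, 90B22, 90C40, 93E20}

\section{Introduction}

This paper is concerned with the optimal control of one server shared by two queues, when every move from one queue to the other requires a setup. Customers arrive according to Poisson processes, service and setup times have general distributions, and the cost is made of linear holding costs and fixed setup charges. Each time it becomes free, the server may start a service, start a setup, or stay idle. Idling can pay even though customers are waiting at the other queue, since a setup is better spent on a long queue than on a short one. The model describes a machine making two products, and it is the basic controlled polling system.

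Hofri and Ross \cite{HR} considered the case in which the two queues have the same service time distribution and the same holding cost. They proved, for the discounted cost, that each queue should be served until it is empty. One decision then remains, namely when to leave an empty queue. They proposed to leave once the other queue has reached a fixed level, analysed these {\em double threshold} policies, and conjectured that one of them is optimal, both for the discounted and for the long run average cost. The statement is sometimes quoted as a theorem, but to our knowledge it has not been proved. Later work extended the results on exhaustive service to more general systems \cite{DVO,LNT}, studied exponential services with switching costs \cite{Koole}, or treated limiting versions of the problem: heavy traffic \cite{RW}, fluid models \cite{LO} and large setup times \cite{HDP}.

We prove the conjecture and determine exactly how far it extends. The two queues may have different service time distributions and holding costs. For the discounted cost, a double threshold policy is optimal if and only if neither queue has an index which, after deduction of its setup, exceeds the index of the other (Theorem \ref{discounted}). For the average cost, such a policy is optimal if and only if the two $c\mu$ indices are equal (Theorem \ref{average}). In that case a pair of thresholds which cannot be improved by moving one of them by one unit is optimal among all policies.

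The method follows the scheme used by Costa and Dufour \cite{CD} for piecewise deterministic Markov processes. The continuous-time problem is written on an embedded chain whose action is a rule for a whole stage. A policy is evaluated through a pseudo-Poisson equation, in which the average cost multiplies the mean length of a stage, and it is improved through a one-stage operator. We borrow this scheme and the argument of Proposition \ref{poisson}(c), but none of the theorems of \cite{CD}. Other ingredients are classical: policy iteration among threshold rules goes back to Lin and Kumar \cite{LK} (see \cite{Wang} for a recent extension of their theorem), the one-stage problem is a monotone stopping problem \cite{CRS}, the embedded chain has the branching structure described in \cite{Resing}, and exhaustive service is obtained by an interchange argument as in \cite{HR,NTW}.

The usual route to a threshold theorem, convexity of the value function, is closed here (Remark \ref{nonconvex}). The new point is that one more customer in the queue being served acts on the future as a delay of one service time. Hence the second differences of the cost of switching are governed by the first differences of the cost of a delay. We call the latter cost the residual, and we show that its monotonicity passes from one queue to the other.

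Section \ref{formulation} describes the control problem and the operators of the embedded chain, and section \ref{assumptions} lists the assumptions. The residual and the pseudo-Poisson equation are studied in section \ref{pseudo}. In section \ref{PIA} we show first that the PIA terminates, and then that double threshold policies are optimal for the original problem.

\section{Definitions and problem formulation}
\label{formulation}

\subsection{The control problem}

We write $\NN=\{0,1,\dots\}$. Whenever $i\in\{1,2\}$ denotes a queue, $j$ denotes the other one. The unit vectors of $\NN^2$ are $e_1,e_2$, and $|x|=x_1+x_2$. Increments are denoted by $\Delta_lv(x)=v(x+e_l)-v(x)$ on $\NN^2$ and by $\Delta\phi(n)=\phi(n+1)-\phi(n)$ on $\NN$. The positive and negative parts of $a$ are $a^+$ and $a^-$.

Customers join queue $i$ according to a Poisson process $A_i$ of rate $\lambda_i$, and $A=(A_1,A_2)$, $\lambda=(\lambda_1,\lambda_2)$. Service times at queue $i$ are distributed as $B_i$. A setup for queue $i$ lasts a time distributed as $S_i$ and costs $K_i$, paid when it begins. All these processes and times are independent. The vector $X(t)\in\NN^2$ counts the customers, including the one in service, and holding costs accrue at rate $\ell(X(t))$, where $\ell(x)=c_1x_1+c_2x_2$.

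At a decision epoch the state is $(i,x)$, where $i$ is the position of the server and $x$ is the value of $X$. The server may {\em serve} one customer of queue $i$ (if $x_i\geq1$), {\em idle} until the next arrival, or {\em switch}, that is, perform a setup for queue $j$. Actions are not interrupted, and the end of an action is the next decision epoch. Let $\mathcal U$ be the class of all policies, possibly randomized and history dependent. If $J(t)$ is the total cost incurred in $[0,t]$, the two criteria are
\[
\mathcal D_\alpha(U,i,x)=E^U_{i,x}\int_{[0,\infty)}e^{-\alpha t}\,dJ(t)\quad(\alpha>0),\qquad
\mathcal A(U,i,x)=\limsup_{t\to\infty}\frac1t\,E^U_{i,x}J(t).
\]
A policy is {\em optimal} if it minimizes the criterion over $\mathcal U$ for every initial state.

\begin{definition}
For a pair $u=(I_1,I_2)$ of subsets of $\NN$, the stationary exhaustive policy $U_u$ acts as follows in state $(i,x)$. It serves if $x_i\geq1$, idles if $x_i=0$ and $x_j\in I_i$, and switches otherwise. If $I_i=\{n:n<N_i\}$ with $N=(N_1,N_2)\in(\NN\cup\{\infty\})^2$, we write $N$ in place of $u$ and call $U_N$ a double threshold policy.
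\end{definition}

\subsection{Discrete-time operators}

Fix $\alpha\geq0$, the value $\alpha=0$ referring to the average cost. The expectations below are finite under the assumptions of section \ref{assumptions}. When $\alpha>0$ some times may be infinite, and a term containing $e^{-\alpha\infty}$ is zero.

Let $\FF$ be the set of real functions $v$, on $\NN$ or $\NN^2$, such that $\alpha v$ and the increments of $v$ grow at most linearly. For $\tau$ equal to a service or setup time, independent of $A$, define
\[
P^\tau v(x)=E\big[e^{-\alpha\tau}v(x+A(\tau))\big],\qquad
W^\tau v(x)=E\int_0^\tau e^{-\alpha t}v(x+A(t))\,dt,
\]
and $\mathcal Xv=\lambda_1\Delta_1v+\lambda_2\Delta_2v-\alpha v$. These operators commute with translations, hence with increments and with each other. By Kolmogorov's equation,
\begin{equation}\label{dynkin}
P^\tau v-v=W^\tau\mathcal Xv,\qquad v\in\FF .
\end{equation}
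Set $\beta_i=P^{B_i}1$, $\bar b_i=W^{B_i}1$, $\sigma_i=P^{S_i}1$ and $\bar s_i=W^{S_i}1$, so that $1-\beta_i=\alpha\bar b_i$ and $1-\sigma_i=\alpha\bar s_i$. The {\em index} of queue $i$ is
\[
\kappa_i=c_i\beta_i/\bar b_i .
\]

Let $\Theta_i(m)$ be the time needed to empty queue $i$ by uninterrupted service, starting with $m$ customers. It is the $m$th partial sum of a sequence of independent $M/G/1$ busy periods, and this sequence is independent of $A_j$. For $g\in\RR$ and a function $\phi\in\FF$ on $\NN$, put
\[
\mathcal E_i(g,\phi)(x)=E\Big[\int_0^{\Theta}e^{-\alpha t}\big(\ell(X(t))-g\big)dt+e^{-\alpha\Theta}\phi\big(x_j+A_j(\Theta)\big)\Big],
\]
where $X(0)=x$ and queue $i$ is served up to $\Theta=\Theta_i(x_i)$. This function belongs to $\FF$. That is clear for $\alpha>0$. For $\alpha=0$, one more customer in queue $j$ adds $c_jE\Theta$ and an expected increment of $\phi$. One more customer in queue $i$, served last, adds $c_iE\Theta$ and the effect of one more busy period. Both changes are $O(1+|x|)$. Next define
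\[
\mathcal Q_i(g,\phi)(n)=\big(\ell-g+\mathcal X\mathcal E_i(g,\phi)\big)(ne_j).
\]
Evaluating $\mathcal E_i(g,\phi)$ at $ne_j+e_i$ gives
\begin{equation}\label{Q}
\mathcal Q_i(g,\phi)(n)=a_i+\gamma_i\big(c_jn-g-\alpha\phi(n)\big)+\sum_{k\geq0}\pi_i(k)\,\Delta\phi(n+k).
\end{equation}
Here $a_i=\lambda_i\mathcal E_i(0,0)(e_i)\geq0$ and, with $\Theta=\Theta_i(1)$,
\[
\theta_i=E\int_0^{\Theta}e^{-\alpha t}dt,\qquad \gamma_i=1+\lambda_i\theta_i,\qquad
\pi_i(k)=\lambda_j1_{\{k=0\}}+\lambda_iE\big[e^{-\alpha\Theta}1_{\{A_j(\Theta)>k\}}\big].
\]

\begin{definition}
To $g\in\RR$ and a pair $h=(h_1,h_2)$ of functions of $\FF$ on $\NN$ we attach
\[
\widehat h_i=\mathcal E_i(g,h_i),\qquad F_i=\ell-g+\mathcal X\widehat h_i,\qquad
\Sigma_i=K_j+W^{S_j}(\ell-g)+P^{S_j}\widehat h_j .
\]
We write $\Sigma_i(n)$ for $\Sigma_i(ne_j)$, and set $f_i=\mathcal Q_i(g,h_i)$ and $\Phi_i=\mathcal Q_i(g,\Sigma_i)$. The function $f_i(n)=F_i(ne_j)$ is called the residual of $(g,h)$ at queue $i$.
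\end{definition}

If $h_i(n)$ is the value of standing at the empty queue $i$ with $n$ customers at queue $j$, then $\widehat h_i$ is the value of serving queue $i$ exhaustively, $F_i$ is the cost per unit time of delaying this, and $\Sigma_i$ is the value of switching.

Let $\mathcal S$ be the set of all pairs $u=(I_1,I_2)$ if $\alpha>0$, and the set of pairs of finite sets if $\alpha=0$. A {\em stage} of $U_u$ starts in a state $(i,ne_j)$, denoted $(i,n)$. It consists of a waiting phase, during which the arrivals to queue $i$ are served, then a setup for queue $j$, then the emptying of queue $j$. Let $\mathcal L_u$ be its expected discounted length, $C_u$ its expected discounted cost, and $G_u$ the discounted transition kernel to the start of the next stage. Regarding $h$ as a function on $\{1,2\}\times\NN$, the one-stage operator is
\[
\mathcal T_u(g,h)=-g\mathcal L_u+C_u+G_uh .
\]

The sequence $\pi_i$ is nonincreasing. Let $Y$ be the compound Poisson process on $\NN$ that makes jumps of size $k\geq1$ at rate $\pi_i(k-1)-\pi_i(k)$.

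\begin{lemma}\label{comparison}
Let $u\in\mathcal S$, $h'=\mathcal T_u(g,h)$ and $\tau=\inf\{t\geq0:Y(t)\notin I_i\}$. For every $\phi\in\FF$,
\begin{equation}\label{comp}
h'_i(n)-\phi(n)=E_n\Big[\int_0^\tau e^{-\alpha\gamma_it}\mathcal Q_i(g,\phi)(Y(t))\,dt+e^{-\alpha\gamma_i\tau}(\Sigma_i-\phi)(Y(\tau))\Big].
\end{equation}
If $u=N$ is a pair of thresholds, the residual of $(g,h')$ at queue $i$ is $\Phi_i(n)1_{\{n\geq N_i\}}$.
\end{lemma}
\proof
Conditioning on the first action shows that $h'_i=\Sigma_i$ outside $I_i$ and that $\mathcal Q_i(g,h'_i)=0$ on $I_i$. By (\ref{Q}), the linear part of $\mathcal Q_i(g,\cdot)$ is the generator of $Y$ minus $\alpha\gamma_i$. So (\ref{comp}) is Dynkin's formula for $h'_i-\phi$. The last claim holds because $\mathcal Q_i(g,\phi)(n)$ involves only the values of $\phi$ on $\{n,n+1,\dots\}$.
\qed

When $\alpha>0$ we always take $g=0$, and it is convenient to count savings. The cost of never serving anybody is $v_0(x)=\ell(x)/\alpha+\ell(\lambda)/\alpha^2$, and $\ell+\mathcal Xv_0=0$. A departure from queue $i$ at time $t$ saves $c_ie^{-\alpha t}/\alpha$. Thus a service begun at time $0$ saves $k_i(1-\beta_i)$ on average, where $k_i=\kappa_i/\alpha^2$. Summing over the services, if $\phi(n)=v_0(ne_j)-w(n)$ with $w$ bounded and $\Theta=\Theta_i(x_i)$, we get
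\begin{equation}\label{saving}
\mathcal E_i(0,\phi)(x)=v_0(x)-E\big[k_i(1-e^{-\alpha\Theta})+e^{-\alpha\Theta}w(x_j+A_j(\Theta))\big].
\end{equation}
Let $\HH$ be the set of pairs $h$ such that each $h_i(n)-v_0(ne_j)$ is bounded. The operator $\mathcal T_u(0,\cdot)$ maps $\HH$ into itself, is monotone, and is a contraction of modulus $\max(\sigma_1,\sigma_2)$ for the uniform distance. Its fixed point is the discounted cost of $U_u$ from the states $(i,n)$.

\section{Assumptions}
\label{assumptions}

The first assumption is in force throughout the paper.

\begin{assumption}\label{A1}
For $i=1,2$ we have $\lambda_i>0$, $c_i>0$ and $K_i\geq0$. The times $B_i$ and $S_i$ are finite and not almost surely zero.
\end{assumption}

\noindent
The second is in force whenever the average cost is considered. It gives busy periods finite second moments.

\begin{assumption}\label{A2}
The times $B_i$ and $S_i$ have finite second moments, and $\rho_1+\rho_2<1$, where $b_i=EB_i$ and $\rho_i=\lambda_ib_i$.
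\end{assumption}

\noindent
For $\alpha=0$ we shall use the constants
\[
\eta_i=\frac{\lambda_ib_j}{1-\rho_j},\qquad \zeta=\eta_1\eta_2=\frac{\rho_1\rho_2}{(1-\rho_1)(1-\rho_2)}<1 .
\]
The last assumption is the index inequality. It is imposed only where this is stated.

\begin{assumption}\label{A3}
$\sigma_j\kappa_j-\alpha^2K_j\leq\kappa_i$ for $(i,j)=(1,2)$ and $(i,j)=(2,1)$.
\end{assumption}

\begin{remark}\label{remA3}
Assumption \ref{A3} holds whenever $\kappa_1=\kappa_2$. In particular it holds for every $\alpha\geq0$ in the model of \cite{HR}, where $c_1=c_2$ and $B_1,B_2$ have the same distribution. For $\alpha=0$ it is equivalent to $c_1/b_1=c_2/b_2$. For $\alpha>0$ it reads $\sigma_jk_j-K_j\leq k_i$: an endless queue $i$ is not worth leaving for an endless queue $j$. The left-hand side is a switching index in the sense of \cite{AT}.
\end{remark}

\section{A pseudo-Poisson equation and its residual}
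\label{pseudo}

Propositions \ref{identities} and \ref{cone} hold for all $\alpha\geq0$ and show how the residual at one queue determines the decision at the other. We then take $\alpha=0$, solve the pseudo-Poisson equation, and establish the policy improvement property.

\begin{proposition}\label{identities}
For any $g$ and $h$ the following identities hold.
\begin{enumerate}
\item[(a)] $\Delta_i\widehat h_i=c_i\bar b_i+W^{B_i}F_i$.
\item[(b)] With $\Theta=\Theta_i(x_i)$ and $\Theta'=\Theta_i(x_i+1)$,
\begin{align}
F_i(x)&=E\Big[\kappa_i\int_0^\Theta e^{-\alpha t}dt+e^{-\alpha\Theta}f_i\big(x_j+A_j(\Theta)\big)\Big],\label{F}\\
\Delta_iF_i(x)&=E\int_\Theta^{\Theta'}e^{-\alpha t}\big(\kappa_i-\alpha f_i+\lambda_j\Delta f_i\big)\big(x_j+A_j(t)\big)\,dt.\label{dF}
\end{align}
\item[(c)] With $M_j=P^{S_j}W^{B_j}$,
\begin{align}
\Delta\Sigma_i(n)&=c_j(\bar s_j+\sigma_j\bar b_j)+M_jF_j(ne_j),\label{dSigma}\\
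\Delta\Phi_i(n)&=\gamma_iM_j(\kappa_j-\alpha F_j)(ne_j)+\sum_{k\geq0}\pi_i(k)\,M_j\Delta_jF_j\big((n+k)e_j\big).\label{dPhi}
\end{align}
\end{enumerate}
\end{proposition}
\proof
Conditioning on the first service gives
\begin{equation}\label{service}
\widehat h_i(x+e_i)=W^{B_i}(\ell-g)(x+e_i)+P^{B_i}\widehat h_i(x).
\end{equation}
Since $\ell(x+e_i)=\ell(x)+c_i$, item (a) follows from (\ref{dynkin}).

For (b), note that $F_i$ grows at most linearly. Applying $\mathcal X$ to (a) and using (\ref{dynkin}) again, we get $\Delta_iF_i-c_i=-\alpha c_i\bar b_i+P^{B_i}F_i-F_i$, that is,
\[
F_i(x+e_i)=\kappa_i\bar b_i+P^{B_i}F_i(x).
\]
Iterate this relation along the successive services until queue $i$ is empty. The terminal term is dominated by a multiple of $\sup_{t\leq\Theta}e^{-\alpha t}(1+|x|+|A(t)|)$, which is integrable. This yields (\ref{F}). The derivative in $t$ of
\[
\kappa_i\int_0^te^{-\alpha s}ds+e^{-\alpha t}Ef_i(x_j+A_j(t))
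\]
is the expectation of the integrand in (\ref{dF}). Since $(\Theta,\Theta')$ is independent of $A_j$, (\ref{dF}) follows.

For (c), equation (\ref{dSigma}) comes from the definition of $\Sigma_i$ and item (a) for queue $j$. We have $1-\alpha\bar s_j-\alpha\sigma_j\bar b_j=\sigma_j\beta_j$ and $M_j\kappa_j=c_j\sigma_j\beta_j$. Therefore
\[
c_j-\alpha\Delta\Sigma_i(n)=M_j(\kappa_j-\alpha F_j)(ne_j).
\]
Taking the increment of (\ref{Q}) with $\phi=\Sigma_i$ gives (\ref{dPhi}).
\qed

Denote by $\mathcal C_i$ the set of nonnegative nondecreasing functions $f$ on $\NN$ such that $\alpha f\leq\kappa_i$.

\begin{proposition}\label{cone}
Suppose either that $\alpha=0$, or that $\alpha>0$, $g=0$, $h\in\HH$ and Assumption \ref{A3} holds. If $f_1\in\mathcal C_1$ and $f_2\in\mathcal C_2$, then:
\begin{enumerate}
\item[(a)] $\Sigma_i(n)$ and $\Phi_i(n)$ are nondecreasing in $n$, and $\Phi_i^+\in\mathcal C_i$.
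\item[(b)] The thresholds $N_i=\inf\{n:\Phi_i(n)\geq0\}$ define an element $N$ of $\mathcal S$. The pair $h'=\mathcal T_N(g,h)$ has residuals $\Phi_1^+,\Phi_2^+$, and $h'\leq\mathcal T_u(g,h)$ for all $u\in\mathcal S$.
\end{enumerate}
\end{proposition}
\proof
Apply (\ref{F}) and (\ref{dF}) to queue $j$. They give $F_j\geq0$, $\Delta_jF_j\geq0$ and, with $\Theta=\Theta_j(x_j)$,
\[
\kappa_j-\alpha F_j(x)=E\big[e^{-\alpha\Theta}(\kappa_j-\alpha f_j)(x_i+A_i(\Theta))\big]\geq0 .
\]
So $\Sigma_i$ and $\Phi_i$ are nondecreasing by (\ref{dSigma}) and (\ref{dPhi}). If $\alpha=0$, this proves (a). In that case (\ref{dPhi}) also gives $\Delta\Phi_i\geq\gamma_ic_j>0$, so $N_i$ is finite.

If $\alpha>0$, we must still check that $\alpha\Phi_i\leq\kappa_i$. We have $v_0-\Sigma_i=-K_j+P^{S_j}(v_0-\widehat h_j)$. By (\ref{saving}), its value at $ne_j$ tends to $z=\sigma_jk_j-K_j$ as $n\to\infty$, and $z\leq k_i$ by Assumption \ref{A3}. Put $w=v_0-\mathcal E_i(0,\Sigma_i)$. By (\ref{saving}) again, $w(ne_j)\to z$ and $w(ne_j+e_i)\to z+\alpha\theta_i(k_i-z)$. Hence
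\[
\Phi_i(n)=-\mathcal Xw(ne_j)\longrightarrow\alpha z-\alpha\lambda_i\theta_i(k_i-z)\leq\alpha k_i=\kappa_i/\alpha .
\]
As $\Phi_i$ is nondecreasing, (a) follows.

By Lemma \ref{comparison}, the residuals of $h'$ are $\Phi_i^+$. Equation (\ref{comp}) for the pair $N$, with $\phi=\Sigma_i$, gives $h'_i\leq\Sigma_i$, because $\Phi_i<0$ below $N_i$. Equation (\ref{comp}) for an arbitrary $u$, with $\phi=h'_i$, then has a nonnegative right-hand side. This proves (b).
\qed

In the rest of this section $\alpha=0$.

\begin{definition}
A pair $(g,h)$, with $h_1,h_2\in\FF$, solves the pseudo-Poisson equation of $u\in\mathcal S$ if
\begin{equation}\label{PE}
h=-g\mathcal L_u+C_u+G_uh .
\end{equation}
\end{definition}

\begin{remark}\label{nonconvex}
If $u=N$ and $N_i\geq2$, the residual of a solution vanishes at $0$ and $1$. By (\ref{Q}), $\sum_k\pi_i(k)\Delta^2h_i(k)=-\gamma_ic_j<0$. So $h_i$ is not convex, even for the optimal thresholds.
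\end{remark}

Let $(\xi_k)$ be the Markov chain with kernel $G_u$, let $y_0=(1,0)$, and let $\tau_0=\min\{k\geq1:\xi_k=y_0\}$.

\begin{proposition}\label{poisson}
For $u\in\mathcal S$ the following assertions hold.
\begin{enumerate}
\item[(a)] $G_u$ has a unique invariant probability $\nu_u$. It charges every state and has a finite second moment. From every initial state,
\[
\lim_{t\to\infty}\frac1tE^{U_u}J(t)=g_u:=\frac{\nu_u(C_u)}{\nu_u(\mathcal L_u)} .
\]
\item[(b)] The function $h_u(y)=E_y\sum_{k<\tau_0}(C_u-g_u\mathcal L_u)(\xi_k)$ satisfies $h_u(y_0)=0$ and $h_u(i,n)=q_in^2+O(1+n)$ for some constants $q_i$. The pair $(g_u,h_u)$ solves (\ref{PE}).
\item[(c)] For every $u'\in\mathcal S$,
\[
(g_{u'}-g_u)\,\nu_{u'}(\mathcal L_{u'})=\nu_{u'}\big(\mathcal T_{u'}(g_u,h_u)-h_u\big).
\]
\item[(d)] For finite thresholds, $g_N\to\infty$ as $N_1+N_2\to\infty$.
\end{enumerate}
\end{proposition}
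\proof
A stage leads from $(i,n)$ to $(j,n')$, where $n'$ counts the arrivals to queue $i$ during the setup and the emptying of queue $j$. Every value of $n'$ has positive probability, so the chain is irreducible. For $n\notin I_i$ these two phases last $S_j+\Theta_j(n+A_j(S_j))$. Since $I_i$ is finite, it follows that
\[
En'=\eta_in+O(1),\qquad E(n')^2=\eta_i^2n^2+O(1+n),
\]
and that $\mathcal L_u(i,n)=O(1+n)$ and $C_u(i,n)=p_in^2+O(1+n)$ for some constants $p_i$.

The function $V(i,n)=\sqrt{\eta_i}\,n$ therefore satisfies $G_uV=\sqrt\zeta\,V+O(1)$ and $G_uV^2=\zeta V^2+O(1+V)$. We use the Foster--Lyapunov theorem \cite[Chapter 14]{MT} in the following form. If an irreducible countable chain satisfies $G\psi\leq\psi-\varphi+d1_D$ with $\psi\geq0$, $\varphi\geq1$, $d\in\RR$ and $D$ finite, then it is positive recurrent, $\varphi$ is integrable under its invariant probability, and $E_y\sum_{k<\tau_0}\varphi(\xi_k)\leq\psi(y)+O(1)$. This gives the claims on $\nu_u$, together with
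\begin{equation}\label{foster}
E_y\sum_{k<\tau_0}\big(1+V(\xi_k)^p\big)=O\big(1+V(y)^p\big),\qquad p=1,2 .
\end{equation}
The visits of $(\xi_k)$ to $y_0$ are regeneration times of the continuous-time process. By (\ref{foster}), the initial delay and the cycles have finite mean length and finite mean cost. The renewal--reward theorem completes (a).

The cycle formula for $\nu_u$ gives $h_u(y_0)=0$, and the Markov property then gives (\ref{PE}). Since $\eta_1\eta_2<1$, we can solve $q_i=p_i+\eta_i^2q_j$ for $i=1,2$. Put $q(i,n)=q_in^2$. By Dynkin's formula, justified by (\ref{foster}) with $p=2$,
\[
h_u(y)-q(y)=E_y\sum_{k<\tau_0}\big(C_u-g_u\mathcal L_u+G_uq-q\big)(\xi_k).
\]
The summand grows at most linearly, so (\ref{foster}) with $p=1$ gives the expansion of $h_u$. In particular its components belong to $\FF$, which proves (b).

Item (c) follows by integrating the definition of $\mathcal T_{u'}(g_u,h_u)$ against $\nu_{u'}$ and using invariance.

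For (d), put $m(i,n)=\max(n,N_i)$. During a stage, queue $j$ is emptied from a level at least $m$, so $C_N\geq c_jb_jm^2/2$. If $n<N_i$, queue $j$ reaches $N_i$ after a mean time at most $N_i/\lambda_j$. At that moment the mean workload of queue $i$ is at most its stationary $M/G/1$ value. Hence $\mathcal L_N\leq d(1+m)$, with $d$ independent of $N$. By Jensen's inequality, $g_N$ is at least a fixed positive multiple of $\nu_N(m)^2/(1+\nu_N(m))$. Finally, $\nu_N$ gives mass $1/2$ to each queue, so $\nu_N(m)\geq(N_1+N_2)/2$.
\qed

\begin{proposition}\label{improve}
Let $N\in\NN^2$, and let $\Phi_1,\Phi_2$ be attached to $(g,h)=(g_N,h_N)$.
\begin{enumerate}
\item[(a)] Raising $N_i$ by one strictly lowers the average cost if and only if $\Phi_i(N_i)<0$. If $N_i\geq1$, lowering $N_i$ by one strictly lowers it if and only if $\Phi_i(N_i-1)>0$.
\item[(b)] If $\Phi_1(N_1)\geq0$ and $\Phi_2(N_2)\geq0$, then $\Phi_1$ and $\Phi_2$ are nondecreasing.
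\end{enumerate}
\end{proposition}
\proof
By (\ref{PE}) and Lemma \ref{comparison}, $f_i(n)=\Phi_i(n)1_{\{n\geq N_i\}}$, and $h_i(n)=\Sigma_i(n)$ for $n\geq N_i$.

(a) Let $N'$ be the modified pair and $D=\mathcal T_{N'}(g,h)-h$. Then $D$ vanishes on the states $(j,n)$. We compute it on the states $(i,n)$ from (\ref{comp}) with $\phi=h_i$.

If $N_i'=N_i+1$, then $D(i,n)$ is $\Phi_i(N_i)$ times the expected time that $Y$ spends at $N_i$.

If $N'_i=N_i-1$, then $D(i,n)$ is $(\Sigma_i-h_i)(N_i-1)$ times the probability that $Y$ visits $N_i-1$. Subtracting (\ref{Q}) for $h_i$ from (\ref{Q}) for $\Sigma_i$ at this point gives
\[
(\Sigma_i-h_i)(N_i-1)=-\Phi_i(N_i-1)/\pi_i(0).
\]

In both cases the second factor is nonnegative, and positive for some $n$. Since $\nu_{N'}$ charges every state, Proposition \ref{poisson}(c) gives the result.

(b) The increment $\Delta f_i(n)$ equals $0$ for $n<N_i-1$, equals $\Phi_i(N_i)\geq0$ for $n=N_i-1$, and equals $\Delta\Phi_i(n)$ for $n\geq N_i$. Thus $(\Delta f_i)^-\leq(\Delta\Phi_i)^-$. Insert (\ref{dF}) for queue $j$ into (\ref{dPhi}) and drop the positive terms containing $\kappa_j$. We obtain
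\[
(\Delta f_i)^-(n)\leq\sum_{n'}H_i(n,n')\,(\Delta f_j)^-(n'),
\]
where $H_i$ is the composition of three nonnegative kernels. These are $\pi_i$, of mass $\lambda_j/(1-\rho_i)$; $M_j$, of mass $b_j$; and the kernel acting on $\Delta f_j$ in (\ref{dF}), of mass $\eta_i$. So $H_i$ has mass $\mu_i=\rho_j\eta_i/(1-\rho_i)$, and $\mu_1\mu_2=\zeta^2$. By the finiteness of the second moments, there is a constant $d$ such that
\[
\sum_{n'}n'H_i(n,n')\leq\mu_i(\eta_in+d).
\]

Now $f_1$ grows at most linearly, so $(\Delta f_1)^-(n)\leq p+qn$ for some $p,q\geq0$. Applying the inequality above twice replaces $(p,q)$ by $(\zeta^2p+d'q,\zeta^3q)$, with $d'$ fixed. The iterates of this map tend to $(0,0)$. Hence $\Delta f_1\geq0$, and likewise $\Delta f_2\geq0$. Also $f_i(0)\geq0$, so $f_i\in\mathcal C_i$, and Proposition \ref{cone}(a) applies.
\qed

\section{The Policy Iteration Algorithm}
\label{PIA}

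We now run policy iteration on the finite threshold pairs, for the average cost. The first part of this section shows that it stops at a solution of the optimality equation of the embedded chain. This equation compares only exhaustive policies. The comparison with the whole class $\mathcal U$ is made in the second part, where the discounted problem is also solved. The algorithm is the following.

\begin{enumerate}
\item[Step 1:] Choose any $N\in\NN^2$.
\item[Step 2:] Policy Evaluation - Compute the solution $(g_N,h_N)$ of (\ref{PE}) and the functions $\Phi_1,\Phi_2$ attached to it.
\item[Step 3:] Policy Improvement - If $\Phi_i(N_i)<0$ for some $i$, raise this $N_i$ by one and return to Step 2. Otherwise, if $N_i\geq1$ and $\Phi_i(N_i-1)>0$ for some $i$, lower this $N_i$ by one and return to Step 2. Otherwise stop.
\end{enumerate}

\subsection{Convergence of the PIA}

The next theorem does not require Assumption \ref{A3}.

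\begin{theorem}\label{convergence}
Let $\alpha=0$. The PIA stops after finitely many iterations, and the final pair $N^*$ satisfies
\[
h_{N^*}=\min_{u\in\mathcal S}\mathcal T_u(g_{N^*},h_{N^*}),\qquad g_{N^*}=\min_{u\in\mathcal S}g_u .
\]
The same holds for every pair whose average cost cannot be lowered by changing one threshold by one unit.
\end{theorem}
\proof
By Proposition \ref{improve}(a), each iteration strictly lowers $g_N$. By Proposition \ref{poisson}(d), only finitely many pairs have a cost below the initial one. So the algorithm stops. By Proposition \ref{improve}(a) again, it stops exactly at the pairs described in the last sentence of the theorem.

Let $N^*$ be such a pair and $(g,h)=(g_{N^*},h_{N^*})$. By Proposition \ref{improve}(b), $\Phi_i$ is nondecreasing. Hence $\Phi_i\leq0$ below $N_i^*$ and $\Phi_i\geq0$ from $N_i^*$ on, and in particular $f_i\geq0$. Equation (\ref{comp}) for $N^*$, with $\phi=\Sigma_i$, gives $h_i\leq\Sigma_i$. Equation (\ref{comp}) for an arbitrary $u$, with $\phi=h_i$, then gives $\mathcal T_u(g,h)\geq h$. Proposition \ref{poisson}(c) yields $g_u\geq g$.
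\qed

\subsection{Optimality of the PIA}

We begin with $\alpha>0$. Write the optimal discounted cost from $(i,x)$ as $v_0(x)-w_i(x)$. Then $w$ is the optimal reward of a semi-Markov decision process with countably many states, finitely many actions, bounded rewards, and one-step discount factors bounded away from $1$. For such a process, $w$ is the unique bounded solution of the Bellman equation, and any stationary policy attaining the maximum in that equation is optimal \cite[section 11.3]{Puterman}. Here the equation is
\begin{equation}\label{bellman}
w_i(x)=\max\Big\{k_i(1-\beta_i)+P^{B_i}w_i(x-e_i),\ \ \sum_{l}\frac{\lambda_lw_i(x+e_l)}{\lambda_1+\lambda_2+\alpha},\ \ -K_j+P^{S_j}w_j(x)\Big\},
\end{equation}
the first term being present only if $x_i\geq1$. The next result extends the exhaustive service theorem of \cite{HR}.

\begin{proposition}\label{exhaustive}
If $\alpha>0$ and Assumption \ref{A3} holds, then $U_{u^*}$ is optimal for some $u^*\in\mathcal S$.
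\end{proposition}
\proof
Fix $i$. For $x_i\geq1$ put $\Gamma v(x)=P^{B_i}v(x-e_i)$. For $l=1,2$ define
\[
d_l=w_l-k_i,\qquad m_l=\frac1{1-\beta_i}\,\sup_{x:\,x_i\geq1}\big(d_l-\Gamma d_l\big)(x)<\infty .
\]
Serving attains the maximum in (\ref{bellman}) at $(i,x)$ exactly when $d_i(x)=\Gamma d_i(x)$, and $d_i\geq\Gamma d_i$ always. So it suffices to prove that $m_i\leq0$.

Consider an action at position $l$, other than serving queue $i$, and let $l'$ be the position after it. Its term in (\ref{bellman}) has the form $r+Ow_{l'}$. Here $r$ is a constant, and $O$ is a positive mixture of translations, of total mass $\delta<1$, which commutes with $\Gamma$. Set $\varepsilon=r-(1-\delta)k_i$. Suppose that this action is optimal at $(l,x)$, with $x_i\geq1$. It is also available at every point $x-e_i+A(B_i)$. Hence
\[
d_l(x)=\varepsilon+Od_{l'}(x),\qquad \Gamma d_l(x)\geq\beta_i\varepsilon+O\Gamma d_{l'}(x),
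\]
and so $(d_l-\Gamma d_l)(x)\leq(1-\beta_i)(\varepsilon+\delta m_{l'})$. Let $\iota<1$ be the mass of the idling operator. Since $\varepsilon\leq0$ for idling and switching, we obtain
\begin{align*}
m_i&\leq\max\big\{0,\ \iota m_i,\ \sigma_jm_j-K_j-(1-\sigma_j)k_i\big\},\\
m_j&\leq\max\big\{(1-\beta_j)(k_j-k_i)+\beta_jm_j,\ \iota m_j,\ \sigma_im_i\big\}.
\end{align*}
Suppose that $m_i>0$. The first line forces $m_i\leq\sigma_jm_j-K_j-(1-\sigma_j)k_i$, so that $m_j>m_i>0$. The second line then forces $m_j\leq k_j-k_i$. Therefore $m_i\leq\sigma_jk_j-K_j-k_i\leq0$, a contradiction.
\qed

\begin{theorem}\label{discounted}
Let $\alpha>0$. Some double threshold policy is optimal for $\mathcal D_\alpha$ if and only if Assumption \ref{A3} holds. In that case one may take $N_i=\inf\{n:\Phi_i(n)\geq0\}$, possibly infinite, where $\Phi_i$ is attached to the optimal cost.
\end{theorem}
\proof
Suppose that Assumption \ref{A3} holds, and omit the argument $g=0$. Let $h^*\in\HH$ be the optimal cost from the states $(i,n)$. By Proposition \ref{exhaustive}, $h^*=\mathcal T_{u^*}h^*$.

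Let $h^0$ be the cost of $U_{(\infty,\infty)}$, which never switches. Its residuals are zero. Applying Proposition \ref{cone} repeatedly, we obtain thresholds $N^k$ and pairs $h^{k+1}=\mathcal T_{N^k}h^k$ whose residuals lie in $\mathcal C_1,\mathcal C_2$ and which satisfy $h^{k+1}\leq\mathcal T_{u^*}h^k$. Each $h^k$ is the cost of a policy of $\mathcal U$, so
\[
h^*\leq h^k\leq(\mathcal T_{u^*})^kh^0 .
\]
Thus $h^k-h^*\to0$ uniformly. By (\ref{Q}) the residuals converge too, so those of $h^*$ lie in $\mathcal C_1,\mathcal C_2$.

Now apply Proposition \ref{cone} to $h^*$. The pair $N$ of the statement satisfies $\mathcal T_Nh^*\leq\mathcal T_{u^*}h^*=h^*$. Iterating $\mathcal T_N$ shows that the cost of $U_N$ from the states $(i,n)$ is at most $h^*$. From any other state, $U_N$ and $U_{u^*}$ both begin by emptying the current queue. Hence $U_N$ is optimal.

Conversely, suppose that $\sigma_jk_j-K_j>k_i$. Start from $(i,x)$ and let $x_1,x_2\to\infty$. By (\ref{saving}), the saving of any double threshold policy tends to $k_i$. The saving of the policy that switches at once and then empties queue $j$ tends to $\sigma_jk_j-K_j$, which is larger.
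\qed

We can now settle the average cost problem.

\begin{theorem}\label{average}
If $c_1/b_1=c_2/b_2$, then the pair $N^*$ given by the PIA satisfies, for every state $(i,x)$,
\[
g_{N^*}=\mathcal A(U_{N^*},i,x)=\inf_{U\in\mathcal U}\mathcal A(U,i,x).
\]
If $c_1/b_1\neq c_2/b_2$, no double threshold policy is optimal for $\mathcal A$.
\end{theorem}
\proof
\underline{Equal indices.} Let $\kappa=c_1/b_1=c_2/b_2$. For $\alpha>0$ replace the holding costs by $c_l^\alpha=\kappa\bar b_l/\beta_l$, and write $\widetilde{\mathcal D}_\alpha$ for the resulting discounted cost. Since $c^\alpha_l\to c_l$, the ratio $\widetilde{\mathcal D}_\alpha/\mathcal D_\alpha$ tends to $1$ as $\alpha\downarrow0$, uniformly in the policy. We have $\mathcal D_\alpha=\alpha\int_0^\infty e^{-\alpha t}EJ(t)\,dt$. Together with Proposition \ref{poisson}(a), this gives
\begin{equation}\label{abel}
\limsup_{\alpha\downarrow0}\alpha\widetilde{\mathcal D}_\alpha(U,i,x)\leq\mathcal A(U,i,x),\qquad
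\lim_{\alpha\downarrow0}\alpha\widetilde{\mathcal D}_\alpha(U_N,i,x)=g_N
\end{equation}
for all $U\in\mathcal U$ and $N\in\NN^2$.

Both indices equal $\kappa$ in the modified problem, so Theorem \ref{discounted} provides optimal thresholds $N^\alpha$. We show that they stay bounded. Let $\Sigma_i$ and $\Phi_i$ be attached to the optimal cost of that problem. By Proposition \ref{cone}(a), $\Sigma_i$ is nondecreasing. Also, $\Sigma_i(n)$ is the cost of switching and then acting optimally, so it is at most the cost of $U_{(0,0)}$ from $(i,ne_j)$. By (\ref{Q}),
\[
\Phi_i(n)\geq\gamma_i\big(c_j^\alpha n-\alpha\widetilde{\mathcal D}_\alpha(U_{(0,0)},i,ne_j)\big).
\]
Fix $n>g_{(0,0)}/\min(c_1,c_2)$. By (\ref{abel}), the right-hand side is positive for small $\alpha$, and then $N_i^\alpha\leq n$.

Consequently there is a sequence $\alpha_k\downarrow0$ along which $N^{\alpha_k}$ equals a fixed $N\in\NN^2$. For any $U\in\mathcal U$, (\ref{abel}) and Theorem \ref{convergence} give
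\[
\mathcal A(U,i,x)\geq\limsup_k\alpha_k\widetilde{\mathcal D}_{\alpha_k}(U,i,x)\geq\lim_k\alpha_k\widetilde{\mathcal D}_{\alpha_k}(U_N,i,x)=g_N\geq g_{N^*}.
\]
Equality holds for $U=U_{N^*}$ by Proposition \ref{poisson}(a).

\medskip
\noindent\underline{Unequal indices.} Take $\alpha=0$ and, without loss of generality, $c_1/b_1>c_2/b_2$. If a threshold is infinite, one queue is eventually never served and the average cost is infinite. So let $N\in\NN^2$ and $(g,h)=(g_N,h_N)$.

The function $\mathcal E_i(g,\phi)$ with $\phi(n)=q_in^2$ is a polynomial of degree at most two. Let $Q_i$ be its homogeneous quadratic part. By Proposition \ref{poisson}(b), $\widehat h_i=Q_i+O(1+|x|)$. The polynomial satisfies (\ref{service}), and the linear terms of that identity give
\begin{equation}\label{fluid}
z_i\cdot\nabla Q_i=-\ell,\qquad z_i=\lambda-e_i/b_i .
\end{equation}
By (\ref{dynkin}), $\Sigma_i=\widehat h_j+K_j+W^{S_j}F_j=Q_j+O(1+|x|)$. Since $h_i(n)=\Sigma_i(n)$ for large $n$, the forms $Q_1$ and $Q_2$ agree on both axes. Thus $Q_2-Q_1=\chi x_1x_2$ for some constant $\chi$. Differentiate (\ref{fluid}) in the direction $z_j$, for $i=1,2$, and subtract. This gives
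\[
\chi\Big[\Big(\frac1{b_1}-\lambda_1\Big)\Big(\frac1{b_2}-\lambda_2\Big)+\lambda_1\lambda_2\Big]=\frac{c_1}{b_1}-\frac{c_2}{b_2},
\]
so $\chi>0$. Hence $\Sigma_2(x^*)<\widehat h_2(x^*)$ at $x^*=(n,n)$ for some $n\geq N_1$.

Modify $U_N$ once in each regeneration cycle from $y_0$. If the first setup of the cycle ends in state $(2,x^*)$, which has some probability $p>0$, switch back immediately, and then resume $U_N$. Consider the expected cost of a cycle minus $g$ times its expected length. For $U_N$ it equals $h(y_0)=0$. By the formula for $h$ in Proposition \ref{poisson}(b), for the modified policy it equals $p\,(\Sigma_2(x^*)-\widehat h_2(x^*))<0$. The modified cycles have finite mean length and cost by (\ref{foster}).Follow $U_N$ until a stage first starts at $y_0$, and use the modified cycles afterwards. By the renewal--reward theorem, this policy has average cost less than $g$.
\qed

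Remark \ref{remA3} and Theorems \ref{discounted} and \ref{average} give the conjecture of \cite{HR}.

\begin{corollary}
Suppose that the two queues have the same service time distribution and the same holding cost. For every $\alpha>0$, a double threshold policy is optimal for the discounted cost. Under Assumption \ref{A2}, a double threshold policy with finite thresholds is optimal for the long run average cost.
\end{corollary}

\begin{remark}
When Assumption \ref{A3} fails, the two theorems show that double threshold policies are not optimal. They do not describe the optimal policy in that case.
\end{remark}

\end{document}
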